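\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hankel operators in several variables]{Spectral and scattering theory of Hankel operators with piecewise continuous symbols in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

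\begin{abstract}
We determine the continuous spectrum of self-adjoint Hankel operators with jump discontinuities on the ball, on the polydisc and, more generally, on any product of balls. On the ball the symbol jumps across a hypersurface, but only its characteristic points produce continuous spectrum. On a product we allow jumps across such hypersurfaces in each factor. The operator then behaves as a many-particle Hamiltonian, and its bands are generated by eigenvalues of Hankel operators in fewer variables. Under a Dini condition and for non-degenerate characteristic points, we prove asymptotic completeness for any number of factors, exclude singular continuous spectrum, and show that eigenvalues accumulate only at a closed countable set of thresholds. The case of one disc strengthens the corresponding theorems of Pushnitski and Yafaev.
\end{abstract}

\maketitle

\section{Introduction}

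{\bf 1.1.}
Let $S_j$ be the unit sphere of $\C^{d_j}$, $d_j\ge1$, and let $P$ be the orthogonal projection of $L^2(S_1\times\dots\times S_N)$ onto the Hardy space of the product of the corresponding balls. The (small) Hankel operator with a bounded symbol $\omega$ acts in the Hardy space by the formula
\[
H(\omega)f=P(\omega\,\cR f),\qquad (\cR f)(\zeta)=f(\bar\zeta).
\]
Its adjoint has the symbol $\omega^\#(\zeta)=\omega(\bar\zeta)^*$. We suppose in this section that $\omega$ is scalar and $\omega=\omega^\#$. Continuous symbols give compact operators. The question is what continuous spectrum is created by jumps.

For the disc the answer is known. Let $2i\omega_p$ be the jump of $\omega$ at a point $p$ of the circle. Then the absolutely continuous (a.c.) spectrum is
\begin{equation}\label{PY}
[0,\omega_1]\cup[0,\omega_{-1}]\cup\bigcup_{\operatorname{Im}p>0}[-|\omega_p|,|\omega_p|],
\end{equation}
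each interval being counted once. S.~R.~Power \cite{Po} identified this set with the essential spectrum, and J.~S.~Howland \cite{Ho} with the a.c. spectrum. A.~Pushnitski and D.~Yafaev \cite{PY} built the multichannel scattering theory behind \eqref{PY}. For a one-sided modulus of continuity $O(|\ln s|^{-\beta_0})$ at the jumps, they proved asymptotic completeness if $\beta_0>1$, and the absence of singular continuous spectrum if $\beta_0>2$.

In several variables, boundedness and compactness of $H(\omega)$ on the ball were characterized in \cite{CRW}. Intervals in the essential spectrum were found in \cite{CHS} for a different class, the big Hankel operators on the Bergman space of the polydisc. We know of no counterpart of \eqref{PY}, even for the essential spectrum. This paper gives one for all $N$ and all $d_j$, together with the scattering theory. The general statement is Theorem~\ref{main}. We first describe its two extreme cases.

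\medskip

{\bf 1.2.}
Consider one ball in $\C^d$, $d\ge2$, and a symbol that jumps across a smooth closed hypersurface $\Sigma\subset S$ invariant under conjugation. A point $p\in\Sigma$ is \emph{characteristic} if the restriction to $\Sigma$ of the contact form $\operatorname{Im}\langle d\zeta,\zeta\rangle$ vanishes at $p$, that is, if $T_p\Sigma$ is a complex subspace. It is \emph{non-degenerate} if this zero is transversal. Assume that all characteristic points are non-degenerate, so that there are finitely many of them, and put
\begin{equation}\label{jump}
\omega_p=(2i)^{-1}\big(\omega(p_+)-\omega(p_-)\big),\qquad \omega(p_\pm)=\lim_{\varepsilon\to+0}\omega(e^{\pm i\varepsilon}p).
\end{equation}

\smallskip
{\it Let $\omega$ satisfy a one-sided Dini condition at the characteristic points.

$1^0$ The a.c. part of $H(\omega)$ is unitarily equivalent to
\begin{equation}\label{ball}
\bigoplus_{p=\bar p}\omega_p\,{\sf A}_p\ \oplus\bigoplus_{\{p,\bar p\},\ p\ne\bar p}\big(|\omega_p|\,{\sf A}_p\oplus(-|\omega_p|\,{\sf A}_p)\big),
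\end{equation}
where $p$ runs over the characteristic points only. Here ${\sf A}_p$ is a non-zero a.c. operator determined by the $2$-jet of $\Sigma$ at $p$. Its multiplicity is bounded outside every neighbourhood of zero.

$2^0$ There is no singular continuous spectrum.}
\smallskip

Thus a jump along a whole hypersurface is felt at finitely many points. A jump across a torus close to $\{|\zeta_1|=|\zeta_2|\}$ in the sphere of $\C^2$ gives a compact operator. If $\Sigma$ has non-zero Euler characteristic, then it has a characteristic point, and a nowhere vanishing jump produces a.c. spectrum. For $\omega=i\sign\operatorname{Im}\zeta_1$ the a.c. spectrum is simple and equals $[-c_d,c_d]$, where
\begin{equation}\label{cd}
c_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d+1)/2)} .
\end{equation}

\medskip

{\bf 1.3.}
Consider now the polydisc, and a symbol with jumps across finitely many subtori $\zeta_j=p_j$. For a set $I$ of variables and $p=(p_j)_{j\in I}$, apply the operation \eqref{jump} in each variable from $I$. This gives a symbol $\omega_p$ in the remaining variables. Let $B_p=H(\omega_p)$ if $p=\bar p$, and $B_p=|H(\omega_p)|\oplus(-|H(\omega_p)|)$ otherwise.

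\smallskip
{\it Let $\omega$ satisfy a one-sided Dini condition across these subtori.

$1^0$ For every $I\ne\varnothing$ and every pair $\{p,\bar p\}$, each non-zero eigenvalue $b$ of $B_p$ contributes the band $[0,b]$ to the a.c. spectrum of $H(\omega)$. The band is simple if $|I|=1$ and has infinite multiplicity if $|I|\ge2$. These bands exhaust the a.c. part.

$2^0$ There is no singular continuous spectrum, and eigenvalues can accumulate only at the ends of the bands and at zero.}
\smallskip

For $N=1$ this is \eqref{PY}, and both assertions now hold for $\beta_0>1$. For $N\ge2$ the bands are no longer determined by the values of the jumps at single points. Each variable plays the part of a particle. In a scattering channel the particles from $I$ escape, while the others stay in a bound state of $B_p$.

\medskip

{\bf 1.4.}
As in \cite{Po,Ho,PY}, we compare $H(\omega)$ with model operators attached to the singularities. The scheme of \cite{PY} requires products of different model operators to be compact, and this fails for $N\ge2$. We use instead the time-dependent method of V.~Enss \cite{En}. It applies to any number of particles here because a particle that has escaped does not meet the others again. Geometries of this type were studied for differential operators in \cite{Ri,Ca}. Our induction over thresholds (Lemma~\ref{quiet}) is modelled on the proof of the many-body Mourre estimate in \cite{FH}.

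The role of characteristic points is suggested by the microlocal description of the Szeg\H o projection \cite{BS}. We need an estimate that is stable under rescaling, and prove it directly (Lemma~\ref{key}).

We do not treat degenerate characteristic points, or hypersurfaces in a product whose equations mix different factors. Unlike \cite{PY}, we do not obtain a limiting absorption principle.

\medskip

{\bf 1.5.}
Section~2 contains the abstract many-particle theorem. In Section~3 we pass to the Heisenberg group and deal with non-characteristic points. Model operators are constructed in Section~4, and the main results are proved in Section~5. Section~6 treats multi-index Hankel matrices.

\section{Many-particle scheme}

{\bf 2.1.}
In spaces of functions of $x\in\R$ we write $D=-i\,d/dx$, and $\chi_R$ is multiplication by the indicator of $(R,\infty)$. All Hilbert spaces are separable.

\begin{definition}\label{one}
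A \emph{one-particle system} consists of Hilbert spaces $\mathfrak h$ and $\cG$, a finite set $\cP$ with an involution $p\mapsto\bar p$, operators $J_p:L^2(\R;\cG)\to\mathfrak h$, and Fourier multipliers $M_p=M_p(D)$ in $L^2(\R;\cG)$, $p\in\cP$, such that:

a. $J_p^*J_q=\delta_{pq}\chi_{R_0}$ for some $R_0>0$.

b. $M_{\bar p}=M_p^*$, and $M_p(k)$ is bounded and analytic in a strip around $\R$. For real $k$ it is compact, and $\|M_p(k)\|\to0$ as $k\to\pm\infty$.
\end{definition}

We put
\[
{\sf M}_p=J_pM_pJ_{\bar p}^*,\qquad X_R=\sum_pJ_p\chi_RJ_p^*,\quad R\ge R_0 .
\]
The projections $X_R$ decrease strongly to zero, and ${\sf M}_p(1-X_R)$ is compact. If $L(k)$ is a bounded Lipschitz operator function and $\phi'\in C_0^\infty$, then
\begin{equation}\label{comm}
\|[L(D),\phi(x/R)]\|=O(R^{-1}).
\end{equation}
This follows from $\|[L(D),e^{isx}]\|\le C|s|$ and the Fourier representation of $\phi'$.

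Fix an orbit $O=\{p,\bar p\}$ of the involution. Apply Rellich's theorem \cite[Ch.~VII, \S3]{Ka} to $M_p(k)$ if $p=\bar p$, and to $M_{\bar p}(k)M_p(k)$ otherwise. Continue each non-zero eigenvalue along the real axis for as long as it stays non-zero. This gives the spectral, respectively singular value, decomposition
\begin{equation}\label{svd}
M_q(k)=\sum_{\ell:\,k\in\Lambda_\ell}m_\ell(k)\,\langle\,\cdot\,,e_{\ell,\bar q}(k)\rangle\,e_{\ell,q}(k),\qquad q\in O .
\end{equation}
We call $\ell$ a \emph{branch} of $O$. Here $\Lambda_\ell$ is an open interval, and $m_\ell:\Lambda_\ell\to\R\setminus\{0\}$ is analytic and tends to zero at both ends. In particular it is not constant. We extend it by zero. The vectors $e_{\ell,q}(k)$ are analytic in $k$, and orthonormal for fixed $q$ and $k$. By compactness, for each $\varepsilon>0$ only finitely many branches have $\max|m_\ell|\ge\varepsilon$. Let $V_{\ell,q}:L^2(\R)\to L^2(\R;\cG)$ be the Fourier multiplier with the symbol $1_{\Lambda_\ell}(k)e_{\ell,q}(k)$.

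Let ${\sf A}_O$ be the orthogonal sum over $\ell$ of the operators of multiplication by $m_\ell$ in $L^2(\{k\in\Lambda_\ell:m_\ell'(k)>0\})$. It is a.c., and its multiplicity is bounded outside every neighbourhood of zero. Each non-critical value of $m_\ell$ is taken equally often with $m_\ell'>0$ and with $m_\ell'<0$. So either sign leads to the same operator, up to unitary equivalence.

\medskip

{\bf 2.2.}
Take $N\ge0$ one-particle systems, labelled by $j$, and let $\cH=\mathfrak h_1\otimes\dots\otimes\mathfrak h_N\otimes\C^r$. For $I\subset\{1,\dots,N\}$, let $\cH^I$ be this product with the factors $j\in I$ omitted. Put $\cP_I=\prod_{j\in I}\cP_j$ and ${\sf M}_p=\bigotimes_{j\in I}{\sf M}_{p_j}$ for $p\in\cP_I$. Identity factors are suppressed. An operator $K$ in $\cH^I$ is called \emph{short-range} if it is compact and
\[
\int^\infty\big(\|KX_{j,R}\|+\|X_{j,R}K\|\big)\,dR<\infty,\qquad j\notin I .
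\]
Tensor products of short-range operators are short-range.

\begin{assumption}\label{ass}
The operator $H$ is self-adjoint and has the form
\begin{equation}\label{form}
H=\sum_{I}\sum_{p\in\cP_I}{\sf M}_p\otimes K_p
\end{equation}
with short-range $K_p$; the set $I=\varnothing$ is included. For $p\in\cP_I$, write the sum of all terms containing the factor ${\sf M}_p$ as ${\sf M}_p\otimes H_p$, that is,
\[
H_p=\sum_{I'\cap I=\varnothing}\ \sum_{q\in\cP_{I'}}{\sf M}_q\otimes K_{(p,q)} .
\]
We require that $H_{\bar p}=H_p^*$.
\end{assumption}

A \emph{cluster} is a product $O=\prod_{j\in I}O_j$ of orbits, with $I\ne\varnothing$. Its internal Hamiltonian is the self-adjoint operator
\[
(B_Of)_p=H_pf_{\bar p},\quad p\in O,\qquad\text{in }\ \cH_O=\ell^2(O)\otimes\cH^I .
\]
It satisfies Assumption~\ref{ass} with $N-|I|$ particles, and $(B_O)_{O'}=B_{O\times O'}$.

A branch of the cluster $O$ is a collection $\ell=(\ell_j)_{j\in I}$ of branches of the $O_j$. It is \emph{elementary} if $|I|=1$. Put $m_\ell(k)=\prod_{j\in I}m_{\ell_j}(k_j)$, and define on $L^2(\R^I)\otimes\cH_O$ the operators
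\[
A_\ell=m_\ell(D)\otimes B_O,\qquad J_\ell f=\sum_{p\in O}\Big(\bigotimes_{j\in I}J_{p_j}V_{\ell_j,p_j}\Big)f_p\in\cH .
\]
Let $\Pi_\ell^\pm$ be the joint spectral projection of $(D,B_O)$ onto the set of all $(k,b)$ such that $k_j\in\Lambda_{\ell_j}$ and $\pm b\,\partial_jm_\ell(k)>0$ for all $j\in I$. The operator $A_\ell$ is a.c. on $\Ran\Pi_\ell^\pm$. We set
\begin{equation}\label{wo}
W_\ell^\pm=\slim_{t\to\pm\infty}e^{itH}J_\ell e^{-itA_\ell}\Pi_\ell^\pm .
\end{equation}
The \emph{channel spaces} are $\mathcal K_\ell^\pm=\Pi_\ell^\pm\big(L^2(\R^I)\otimes\cH^{\rm(p)}(B_O)\big)$, where $\cH^{\rm(p)}$ denotes the closed span of the eigenvectors. The set $\cT(H)$ of \emph{thresholds} consists of $0$ and all numbers $b\,m_\ell(k)$, where $b$ is an eigenvalue of $B_O$ and each $k_j\in\Lambda_{\ell_j}$ is a critical point of $m_{\ell_j}$.

\begin{theorem}\label{abs}
Under Assumption~\ref{ass} the following holds.

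$1^0$ The limits \eqref{wo} exist, are isometric on $\Ran\Pi^\pm_\ell$, and satisfy $HW_\ell^\pm=W_\ell^\pm A_\ell$. For each sign,
\[
\cH^{\rm(ac)}(H)=\bigoplus_\ell W_\ell^\pm\mathcal K_\ell^\pm ,
\]
the sum being over all branches of all clusters.

$2^0$ The a.c. part of $H$ is unitarily equivalent to
\begin{equation}\label{ac}
\bigoplus_O\ \bigoplus_b\ b\,\bigotimes_{j\in I}{\sf A}_{O_j},
\end{equation}
where $b$ runs over the non-zero eigenvalues of $B_O$, with multiplicity.

$3^0$ The singular continuous spectrum of $H$ is empty. The set $\cT(H)$ is closed and countable. Eigenvalues outside $\cT(H)$ have finite multiplicity and have no accumulation points outside $\cT(H)$.
\end{theorem}

\medskip

{\bf 2.3.}
We begin with the escape of one particle. Let $\ell$ be an elementary branch of an orbit $O\subset\cP_j$, and let $B=B_O$. By \eqref{form},
\begin{equation}\label{split}
H=\sum_{p\in\cP_j}{\sf M}_p\otimes H_p+H',\qquad \int^\infty\big(\|H'X_{j,R}\|+\|X_{j,R}H'\|\big)\,dR<\infty .
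\end{equation}
For $g\in C_0^\infty(\Lambda_\ell)$, the operator $V_{\ell,p}g(D)$ is a convolution with a Schwartz function. Hence
\begin{equation}\label{loc}
\|(1-\chi_{R/2})V_{\ell,p}g(D)\chi_R\|=O(R^{-\infty}).
\end{equation}
Put $T_\ell=HJ_\ell-J_\ell A_\ell$. Since $M_pV_{\ell,\bar p}=V_{\ell,p}m_\ell(D)$, we have
\[
T_\ell f=H'J_\ell f-\sum_{p\in O}\big(J_pM_p(1-\chi_{R_0})V_{\ell,\bar p}\otimes H_p\big)f_{\bar p}.
\]
Thus \eqref{split} and \eqref{loc} give
\begin{equation}\label{enss}
\int^\infty\|T_\ell\,g(D)\chi_R\|\,dR<\infty .
\end{equation}
Also by \eqref{loc}, for every elementary branch $\ell'$ of the same particle,
\begin{equation}\label{orth}
\|(J_{\ell'}^*J_\ell-\delta_{\ell\ell'})\,g(D)\chi_R\|\to0,\qquad R\to\infty .
\end{equation}

Call a real $g\in C_0^\infty(\Lambda_\ell)$ \emph{regular} if $m_\ell'\ne0$ on its support. For such $g$ and $\varepsilon>0$ put
\[
Y_R^\pm=\Pi_\ell^\pm\,1_{\{|B|\ge\varepsilon\}}\,g(D)\chi_R .
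\]

\begin{lemma}\label{cook}
There is $v>0$ such that
\begin{equation}\label{prop}
\|(1-\chi_{R/2+v|t|})e^{-itA_\ell}Y_R^\pm\|\le C(R+|t|)^{-2},\qquad\pm t\ge0,\ R\ge1 .
\end{equation}
The operators $W_\ell^\pm$ exist, are isometric on $\Ran\Pi_\ell^\pm$, and
\begin{equation}\label{WJ}
\|(W_\ell^\pm-J_\ell)Y_R^\pm\|\to0,\qquad R\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem, it suffices to prove \eqref{prop} with $B$ replaced by a number $b$, uniformly for $\varepsilon\le|b|\le\|B\|$. We must then estimate the kernel
\[
(2\pi)^{-1}\int e^{ik(x-y)-itb\,m_\ell(k)}g_\pm(k)\,dk,\qquad x<R/2+v|t|,\quad y>R,
\]
where $g_\pm=g\,1_{\{\pm bm_\ell'>0\}}$ is smooth. Choose $v$ so that $\pm bm_\ell'\ge2v$ on its support. The derivative of the phase has modulus at least $y-x+2v|t|\ge R/2+v|t|$, and the higher derivatives are $O(|t|)$. Integration by parts bounds the kernel by $C_n(y-x+2v|t|)^{-n}$ for every $n$. This gives \eqref{prop}.

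Take $\tilde g\in C_0^\infty(\Lambda_\ell)$ with $\tilde gg=g$. Then
\[
\|T_\ell e^{-itA_\ell}Y_R^\pm\|\le C\|T_\ell\tilde g(D)\chi_{R/2+v|t|}\|+C(R+|t|)^{-2}.
\]
By \eqref{enss}, the integral of the right side over $\pm t\ge0$ is finite and tends to zero as $R\to\infty$.

By translation invariance, \eqref{prop} also applies, for large $|t|$, to the vectors $\Pi_\ell^\pm1_{\{|B|\ge\varepsilon\}}g(D)f$ with $f$ of compact support. These are dense in $\Ran\Pi^\pm_\ell$. Cook's argument now gives the existence of $W_\ell^\pm$ and \eqref{WJ}. Isometry follows from \eqref{orth} and \eqref{prop}.
\end{proof}

\medskip

{\bf 2.4.}
Let $\mathcal E$ be an auxiliary Hilbert space on which all our operators act trivially. Unit vectors $u_n\in\cH\otimes\mathcal E$ form a \emph{Weyl sequence} at $\lambda$ if $(H-\lambda)u_n\to0$. We call the sequence \emph{quiet} if, for every elementary branch $\ell$ and every regular $g$,
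\[
\lim_{R\to\infty}\limsup_{n\to\infty}\|\chi_R\,g(D)J_\ell^*u_n\|=0 .
\]
In words, no particle is both far away and moving.

\begin{lemma}\label{crit}
A Weyl sequence at $\lambda\ne0$ is quiet if $(W_\ell^\pm Y_R^\pm)^*u_n\to0$ for both signs, all elementary $\ell$, all regular $g$, and all positive integers $R$ and $1/\varepsilon$.
\end{lemma}

\begin{proof}
Put $y_n=\chi_Rg(D)J_\ell^*u_n$. We have $1_{\{|B|\ge\varepsilon\}}y_n=(Y_R^++Y_R^-)^*J_\ell^*u_n$. By \eqref{WJ} and the hypothesis, the upper limit of its norm tends to zero as $R\to\infty$. Next,
\[
\lambda y_n=\chi_Rg(D)A_\ell J_\ell^*u_n+\chi_Rg(D)T_\ell^*u_n+o(1),
\]
so that $|\lambda|\,\|1_{\{|B|<\varepsilon\}}y_n\|\le C\varepsilon+\|T_\ell g(D)\chi_R\|+o(1)$. Let $n\to\infty$, then $R\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{quiet}
Let $u_n$ be a quiet Weyl sequence at $\lambda\ne0$. If $Ku_n\to0$ for all compact operators $K$ in $\cH$, then $\lambda\in\cT(H)$. Otherwise $\lambda$ is an eigenvalue of $H$.
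\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $H$. For each neighbourhood $\Delta$ of $\lambda$ we have $\limsup\|Ku_n\|\le\|KE(\Delta)\|$. If $\lambda$ is not an eigenvalue, the right side tends to zero as $\Delta$ shrinks. This proves the second assertion.

We prove the first by induction on $N$. It is void for $N=0$.

{\it Step 1: some particle is far away.}
By \eqref{form}, the operator $H\prod_j(1-X_{j,R})$ is compact. Hence
\[
|\lambda|\le\|H\|\liminf_{n\to\infty}\sum_j\|X_{j,R}u_n\|\qquad\text{for every }R .
\]
Passing to a subsequence, we find $j$ and $R_n\to\infty$ with $\|X_{j,2R_n}u_n\|\ge c>0$. Let $\phi_n=\phi(x/R_n)$, where $\phi$ is smooth, $0\le\phi\le1$, $\phi=0$ for $x\le1$ and $\phi=1$ for $x\ge2$. Put $w_{n,p}=\phi_nJ_p^*u_n$, $p\in\cP_j$. Then $\sum_p\|w_{n,p}\|^2\ge c^2$. By \eqref{split} and \eqref{comm},
\begin{equation}\label{weq}
\lambda w_{n,p}=(M_p\otimes H_p)w_{n,\bar p}+o(1).
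\end{equation}

By \eqref{svd}, $M_p=\sum_\ell V_{\ell,p}m_\ell(D)V_{\ell,\bar p}^*$, and the series converges in norm. So there is a branch $\ell$ of some orbit $O$ such that $f_n=(V_{\ell,p}^*w_{n,p})_{p\in O}$ does not tend to zero. We may assume that $\inf\|f_n\|>0$. Applying $V_{\ell,p}^*$ to \eqref{weq}, we get
\begin{equation}\label{feq}
(m_\ell(D)\otimes B_O-\lambda)f_n\to0 .
\end{equation}

{\it Step 2: this particle is at rest.}
By \eqref{feq}, the measures $\|\hat f_n(k)\|^2dk$ concentrate on the compact set $\{k:|m_\ell(k)|\,\|B_O\|\ge|\lambda|/2\}\subset\Lambda_\ell$. For regular $g$, estimate \eqref{comm} and quietness give
\[
g(D)f_n=\phi_n\,g(D)J_\ell^*u_n+o(1)\to0 .
\]
Along a subsequence the measures therefore converge to a non-zero measure carried by finitely many critical points of $m_\ell$. Let $k_0$ be one of its atoms. Take $g_0\in C_0^\infty(\Lambda_\ell)$ with $g_0(k_0)=1$ and with no other critical point in its support. For large $n$, the vectors $f_n'=g_0(D)f_n$ have norms bounded below, and $(m_\ell(D)-m_\ell(k_0))f_n'\to0$. By \eqref{feq},
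\[
\big(B_O-\lambda/m_\ell(k_0)\big)f_n'\to0 .
\]

{\it Step 3: induction.}
After normalization, $f_n'$ is a Weyl sequence for $B_O$ with the auxiliary space $L^2(\R)\otimes\mathcal E$. It is obtained from $u_n$ by uniformly bounded operators acting only in the factor $\mathfrak h_j$. The operators that define quietness for $B_O$ act only in the other factors. Hence $f_n'$ is quiet. By the inductive hypothesis, $\lambda/m_\ell(k_0)$ is an eigenvalue or a threshold of $B_O$. In both cases $\lambda\in\cT(H)$.
\end{proof}

\medskip

{\bf 2.5.}
We now prove Theorem~\ref{abs} by induction on $N$. The case $N=0$ is trivial. We consider the sign $+$; the other sign is symmetric.

{\it Thresholds and eigenvalues.}
Apart from zero, $\cT(H)$ is the union of the sets $m_\ell(k_0)\big(\spec_{\rm p}(B_O)\cup\cT(B_O)\big)$ over elementary $\ell$ and critical points $k_0$. By the inductive hypothesis these sets are compact and countable. Only finitely many of them leave a given neighbourhood of zero. So $\cT(H)$ is closed and countable.

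Let $u_n$ be orthonormal eigenvectors whose eigenvalues tend to $\lambda\ne0$. They are orthogonal to the ranges of the elementary wave operators, since these ranges are a.c. By Lemma~\ref{crit} the sequence is quiet, and by Lemma~\ref{quiet} we have $\lambda\in\cT(H)$.

{\it Some particle escapes.}
Let $\cH'$ be the orthogonal complement of $\cH^{\rm(p)}(H)$ and of all $\Ran W_\ell^+$ with elementary $\ell$. It reduces $H$. Suppose that $\cH'\ne0$. The spectrum of $H$ in $\cH'$ is continuous, hence uncountable, so it contains a point $\lambda\notin\cT(H)$. Let $v_n\in\cH'$ be a Weyl sequence at $\lambda$. For fixed $n$, estimate \eqref{prop} shows that, as $t\to+\infty$,
\[
\|(W_\ell^-Y_R^-)^*e^{-itH}v_n\|=\|(e^{itA_\ell}Y_R^-)^*(W_\ell^-)^*v_n\|\le C\|\chi_{vt}(W_\ell^-)^*v_n\|+Ct^{-2}\to0 .
\]
There are countably many $\ell$, $R$ and $\varepsilon$ in Lemma~\ref{crit}, and it suffices to test a countable set of $g$ that is dense in the uniform norm. A diagonal choice therefore gives $t_n$ such that $u_n=e^{-it_nH}v_n$ satisfies the hypothesis of that lemma for the sign $-$. For the sign $+$ it holds because $u_n\in\cH'$.

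Thus $u_n$ is quiet. The vectors $u_n$ lie in $\cH'$, where $E(\Delta)\to0$ strongly as $\Delta$ shrinks to $\lambda$. Hence $Ku_n\to0$ for compact $K$. Lemma~\ref{quiet} gives $\lambda\in\cT(H)$, a contradiction. So $\cH'=0$. In particular, there is no singular continuous spectrum.

{\it Completeness.}
Let $\ell$ be an elementary branch of $O$, and let $\sigma$ be the sign of $m_\ell$ on $\Lambda_\ell$. Let $\ell'$ be any branch for the operator $B_O$, with the wave operator $W_{\ell'}^\sigma(B_O)$. For fixed $k\in\Lambda_\ell$, the factor $m_\ell(k)$ only rescales time. So, by dominated convergence, on $\Ran\Pi^+_{(\ell,\ell')}$ we have
\[
\slim_{t\to+\infty}e^{itA_\ell}J_{\ell'}e^{-itA_{(\ell,\ell')}}=1\otimes W_{\ell'}^\sigma(B_O).
\]
By the intertwining property, this limit maps $\Ran\Pi^+_{(\ell,\ell')}$ isometrically onto $\Pi_\ell^+(L^2(\R)\otimes\Ran W^\sigma_{\ell'}(B_O))$. Hence
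\[
W^+_{(\ell,\ell')}=W_\ell^+\,\big(1\otimes W_{\ell'}^\sigma(B_O)\big)
\]
exists and is isometric on $\Ran\Pi^+_{(\ell,\ell')}$. The theorem for $B_O$ shows that $\Ran W_\ell^+$ is spanned by $W_\ell^+\mathcal K_\ell^+$ and the spaces $W^+_{(\ell,\ell')}\mathcal K^+_{(\ell,\ell')}$. Since $\cH'=0$, the channels span $\cH^{\rm(ac)}(H)$.

{\it Orthogonality.}
Let $\ell\ne\ell'$ be branches with sets of particles $I$ and $I'$. Consider $u(t)=J_\ell e^{-itA_\ell}f$ and $u'(t)=J_{\ell'}e^{-itA_{\ell'}}f'$, where $f\in\mathcal K_\ell^+$ and $f'\in\mathcal K_{\ell'}^+$. We may assume that each of $f$, $f'$ is the product of an eigenvector and a function with momenta in a compact subset of the product of the intervals $\Lambda$.

Estimate \eqref{prop} holds for any bounded self-adjoint $B$, so it applies to each $x_j$, $j\in I$. Together with \eqref{loc} it gives $(1-X_{j,R})u(t)\to0$ for every $R$. If $j\in I\setminus I'$, then $\sup_t\|X_{j,R}u'(t)\|\to0$ as $R\to\infty$, because $X_{j,R}$ acts on a fixed eigenvector. Hence $\langle u(t),u'(t)\rangle\to0$ if $I\ne I'$. If $I=I'$, then $\ell_j\ne\ell_j'$ for some $j$, and the same follows from \eqref{orth}.

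This proves $1^0$ and $3^0$. Assertion $2^0$ follows from $1^0$ and the definition of ${\sf A}_{O_j}$. \qed

\section{Hankel operators on the ball}

{\bf 3.1.}
From now on, Hankel operators are extended by zero to the whole space $L^2$. This affects only their kernels. In Sections~3 and 4 we work on one sphere $S\subset\C^d$. For the standard facts used here, see \cite[Ch.~XII]{St}.

For $p\in S$ choose a unitary matrix $U_p$ with $U_pe_1=p$, in such a way that $U_{\bar p}=\overline{U_p}$. Write $\zeta=U_p\eta$, $\eta=(\eta_1,\eta')$, and put
\[
z=\frac{\eta'}{1+\eta_1},\qquad w=i\,\frac{1-\eta_1}{1+\eta_1}=t+i|z|^2 .
\]
This Cayley transform maps $S\setminus\{-p\}$ onto the Heisenberg group $\mathbb H=\C^{d-1}_z\times\R_t$, and $p$ to the origin. With a suitable constant $c>0$, the operator $\cC_pf=c\,(1+\eta_1)^df$ is unitary from $L^2(S)$ onto $L^2(\mathbb H)$. It maps the Hardy space onto the space of functions
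\begin{equation}\label{PW}
F=\int_0^\infty e^{i\tau w}F_\tau(z)\,d\tau,\qquad\|F\|^2=2\pi\iint|F_\tau(z)|^2e^{-2\tau|z|^2}dz\,d\tau,
\end{equation}
with entire $F_\tau$. The projection onto this space is again denoted by $P$.

On $\mathbb H$ we put $(\cR F)(z,t)=F(\bar z,-t)$ and ${\bf H}(\psi)=P\psi\cR P$. Then
\begin{equation}\label{cay}
\cC_pH(\omega)\cC_{\bar p}^*={\bf H}(u\omega),\qquad u=\Big(\frac{1+\eta_1}{1+\bar\eta_1}\Big)^d .
\end{equation}
The function $u$ is smooth and unimodular on $\mathbb H$, and $u(0)=1$. The map $F\mapsto F^\#=\overline{\cR F}$ is antiunitary in the Hardy space, and
\begin{equation}\label{bil}
\overline{\langle{\bf H}(\psi)F,G\rangle}=\int\bar\psi\,F^\#G\,dz\,dt .
\end{equation}

Let $x=-\ln|w|$. Polar coordinates identify $L^2(\mathbb H)$ with $L^2(\R;\cG)$, where $\cG$ is an $L^2$ space on $\{|w|=1\}$. The unitary group of the dilations $(z,t)\mapsto(e^{-s/2}z,e^{-s}t)$ becomes the group of translations in $x$. Both $P$ and $\cR$ commute with it.

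\medskip

{\bf 3.2.}
We need three properties of $P$.

First, $[P,\phi]$ is compact for $\phi\in C(S)$. Since $H(1)$ is the projection onto constants, $H(\phi)$ is compact as well.

Second, $e^{\gamma x}Pe^{-\gamma x}$ is bounded for small real $\gamma$. Indeed, off the diagonal the kernel of $P$ is $O(\delta^{-2d})$, where $\delta$ is the Kor\'anyi distance. So the kernel of $e^{\gamma x}Pe^{-\gamma x}-P$ is $O\big(\big||w'/w|^\gamma-1\big|\,\delta^{-2d}\big)$, and Schur's test with the function $|w|^{-d/2}$ applies. Consequently, for some $\gamma>0$,
\begin{equation}\label{off}
\|(1-\chi_R)P\chi_{R+s}\|\le Ce^{-\gamma s},\qquad s\ge0 .
\end{equation}

Third, put $\Theta=-i\partial_t$ and $Z_a=\partial_{z_a}+i\bar z_a\partial_t$, $1\le a\le d-1$. On the Hardy space, $\Theta\ge0$ and $\bar Z_aF=0$. Since $[Z_a,\bar Z_a]=2\Theta$, we have
\begin{equation}\label{sub}
\|Z_aF\|^2=2\|\Theta^{1/2}F\|^2 .
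\end{equation}
Let $P_\nu$ be the projection onto the functions \eqref{PW} with $F_\tau=0$ for $\tau>\nu$. Its kernel equals $c\nu^d$ on the diagonal. Hence, in the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
\|P_\nu\psi\|_{\rm HS}^2=c\nu^d\|\psi\|_{L^2}^2 .
\end{equation}

\medskip

{\bf 3.3.}
A point of a hypersurface $\{\rho=0\}$ is non-characteristic exactly when $|Z\rho|^2=\sum_a|Z_a\rho|^2$ is non-zero there.

\begin{lemma}\label{key}
Let $\phi\in C_0^\infty(\mathbb H)$. Let $\rho$ be a real $C^2$ function near $\operatorname{supp}\phi$ such that $|Z\rho|\ne0$ at its zeros in $\operatorname{supp}\phi$. Then ${\bf H}(\phi\sign\rho)$ is compact. If $\|\tilde\rho-\rho\|_{C^2}=\epsilon$ is small enough, then
\[
\|{\bf H}(\phi\sign\tilde\rho)-{\bf H}(\phi\sign\rho)\|\le C\epsilon^{1/(2d+2)} .
\]
\end{lemma}

\begin{proof}
Put $\beta(F,G)=\int\bar\phi\,\sign\rho\;FG\,dz\,dt$. Consider the real vector field
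\[
L=\partial_t-\sum_a(h_aZ_a+\bar h_a\bar Z_a),\qquad h_a=\frac{\partial_t\rho\ \bar Z_a\rho}{2|Z\rho|^2}\ \vartheta(|Z\rho|^2).
\]
Here the smooth cut-off $\vartheta$ vanishes near $0$, and equals $1$ near the values taken by $|Z\rho|^2$ on $\{\rho=0\}\cap\operatorname{supp}\phi$. The coefficients of $L$ are $C^1$, and $L\rho=0$ on that set. By the divergence theorem,
\[
\int\sign\rho\ \operatorname{div}(\bar\phi FG\,L)\,dz\,dt=0
\]
for smooth $F$ and $G$. For functions in the Hardy space, this and \eqref{sub} give
\[
|\beta(\Theta F,G)+\beta(F,\Theta G)|\le C\big(\|\Theta^{1/2}F\|\,\|G\|+\|F\|\,\|\Theta^{1/2}G\|+\|F\|\,\|G\|\big).
\]

Apply this to $e^{-s\Theta}F$ and $e^{-s\Theta}G$, where $\|F\|=\|G\|=1$, $P_\nu G=0$ and $\nu\ge1$. We obtain
\[
\Big|\frac d{ds}\beta(e^{-s\Theta}F,e^{-s\Theta}G)\Big|\le C(1+s^{-1/2})e^{-s\nu/2}.
\]
Integrating over $s>0$ and using \eqref{bil}, we find that
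\begin{equation}\label{gain}
\|(P-P_\nu){\bf H}(\phi\sign\rho)\|\le C\nu^{-1/2}.
\end{equation}
Compactness follows from \eqref{gain} and \eqref{HS}.

The constant in \eqref{gain} is uniform over a small $C^2$ neighbourhood of $\rho$. The signs of $\rho$ and $\tilde\rho$ differ on a subset of $\operatorname{supp}\phi$ of measure $O(\epsilon)$. So the norm of the difference is at most $C\nu^{-1/2}+C(\nu^d\epsilon)^{1/2}$. Take $\nu=\epsilon^{-1/(d+1)}$.
\end{proof}

\section{Model operators for characteristic points}

{\bf 4.1.}
A conjugation invariant set $\Sigma\subset S$ is called \emph{admissible} in the following two cases. For $d\ge2$, it is a smooth closed hypersurface with only non-degenerate characteristic points. For $d=1$, it is a finite set with at least two points, all of which are regarded as characteristic. Let $\cP$ be the set of characteristic points.

In the coordinates centred at $p\in\cP$, the set $\Sigma$ is locally a graph
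\[
t=\rho_p(z)=Q_p(z)+O(|z|^3),
\]
where $Q_p$ is a real quadratic form and $Q_{\bar p}(z)=-Q_p(\bar z)$. The limit $p_+$ in \eqref{jump} is taken from the side $t>\rho_p$. We have $\bar Z_a(t-Q_p)=-\partial_{\bar z_a}Q_p-iz_a$, and non-degeneracy means that this real linear map of $z$ is injective. Thus the quadric $t=Q_p(z)$ is characteristic only at the origin.

Define
\[
M_p={\bf H}\big(i\sign(t-Q_p)\big),\qquad J_p=\cC_p^*\chi_{R_0},\qquad\mathfrak h=L^2(S).
\]
Here $R_0$ is so large that the neighbourhoods $\{x>R_0\}$ of different points of $\cP$ are disjoint. Then $X_R=\sum_pX_R^p$, where $X_R^p$ is the indicator of a neighbourhood of $p$ of diameter $O(e^{-R/2})$. Note that $\cR X_R^p=X_R^{\bar p}\cR$.

\begin{lemma}\label{model}
These objects form a one-particle system, and $M_p\ne0$ for all $p$.
\end{lemma}

\begin{proof}
Condition a and the equality $M_{\bar p}=M_p^*$ are immediate. The symbol of $M_p$ is dilation invariant, so $M_p$ is a Fourier multiplier in $x$. The operators $e^{\pm\gamma x}M_pe^{\mp\gamma x}$ are bounded, so $M_p(k)$ is bounded and analytic in a strip.

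For $\phi\in C_0^\infty(\R)$, the operator $\phi(x)M_p$ is compact, by Lemma~\ref{key} and the compactness of $[P,\phi]$. Let $\|\phi\|_{L^2}=1$, and define $E_k:\cG\to L^2(\R;\cG)$ by $E_k\xi=e^{ikx}\phi(x)\xi$. Then
\[
E_k^*M_pE_k=\int M_p(k+\kappa)|\hat\phi(\kappa)|^2d\kappa
\]
is compact. Its norm tends to zero as $|k|\to\infty$, because $E_k^*\to0$ strongly. As $|\hat\phi|^2$ concentrates at zero, these averages converge to $M_p(k)$ uniformly in $k$. This proves condition b.

Finally, take $F^\#=G=(w+i)^{-n}$ with $n>d$ in \eqref{bil}. Integration in $t$ leaves a non-zero multiple of
\[
\int(1+|z|^2-iQ_p(z))^{1-2n}dz=\int_0^\infty\frac{s^{2n-2}e^{-s}}{\Gamma(2n-1)}\int e^{-s(|z|^2-iQ_p(z))}dz\,ds .
\]
The Gaussian integral is $s^{1-d}$ times a non-zero constant. Hence $M_p\ne0$.
\end{proof}

We write ${\sf A}_p$ for the operator ${\sf A}_{\{p,\bar p\}}$ of subs.~2.1. In an important case it can be computed.

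\begin{lemma}\label{herm}
Let $Q_p$ be a Hermitian form with eigenvalues $q_1,\dots,q_{d-1}$. Then there is just one branch, namely
\[
m(k)=\frac{2^{d-1}|\Gamma(d/2+ik)|^2}{\pi\,\Gamma(d)}\prod_a(1+q_a^2)^{-1/2},\qquad k\in\R .
\]
The operator ${\sf A}_p$ has the simple spectrum $[0,c_d\prod_a(1+q_a^2)^{-1/2}]$. In particular, for $d=1$ we have $m(k)=1/\cosh\pi k$, and this spectrum is $[0,1]$.
\end{lemma}

\begin{proof}
Substitute \eqref{PW} into \eqref{bil} and integrate in $t$. The result is
\[
\iint\frac{2\,d\tau\,d\tau'}{\tau+\tau'}\int e^{-(\tau+\tau')(|z|^2-iQ_p(z))}\,\overline{F_\tau(\bar z)}\,G_{\tau'}(z)\,dz .
\]
The weight is invariant under $z\mapsto e^{i\theta}z$. So the inner integral equals
\[
\pi^{d-1}(\tau+\tau')^{1-d}\,\overline{F_\tau(0)}\,G_{\tau'}(0)\prod_a(1-iq_a)^{-1}.
\]
The map $F\mapsto(2\pi)^{1/2}(\pi/2\tau)^{(d-1)/2}F_\tau(0)$ is a coisometry onto $L^2(\R_+)$ that intertwines dilations. It reduces $M_p$ to $\prod_a(1+iq_a)^{-1}$ times the weighted Carleman operator (cf.~\cite{FP}) with the kernel
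\[
\pi^{-1}(4\tau\tau')^{(d-1)/2}(\tau+\tau')^{-d}.
\]
Its Mellin symbol is $2^{d-1}|\Gamma(d/2+ik)|^2/(\pi\Gamma(d))$. This function is even, has a negative derivative for $k>0$, and equals \eqref{cd} at $k=0$. If $p=\bar p$, then $Q_p(\bar z)=-Q_p(z)$. The non-zero $q_a$ then come in opposite pairs, so that $\prod_a(1+iq_a)>0$.
\end{proof}

\medskip

{\bf 4.2.}
Next we compare the quadric with $\Sigma$ itself. Take $\theta\in C_0^\infty(-1,1)$, $\theta\ge0$, with $\sum_{n\in\mathbb Z}\theta(x-n)=1$. Put $\phi=\sum_{n\ge n_0}\theta(x-n)$, where $n_0>R_0+1$ is large. In the coordinates centred at $p$, define the symbol
\[
\sigma_p=i\,\bar u\,\phi\,\sign(t-\rho_p).
\]
It jumps only across $\Sigma$ and vanishes near the other points of $\cP$. Its normalized jump \eqref{jump} at $p$ equals $1$.

\begin{lemma}\label{comp}
The operator $H(\sigma_p)-{\sf M}_p$ is short-range.
\end{lemma}

\begin{proof}
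Since $\sigma_p^\#=\sigma_{\bar p}$, it suffices to estimate products with $X_R$ on the right. Put $\sigma_p^0=i\bar u\phi\sign(t-Q_p)$. By \eqref{cay}, the difference $H(\sigma_p)-H(\sigma_p^0)$ corresponds to $\sum_{n\ge n_0}{\bf H}(\psi_n)$, where
\[
\psi_n=i\theta(x-n)\big(\sign(t-\rho_p)-\sign(t-Q_p)\big).
\]
A dilation takes $\theta(x-n)$ to $\theta(x)$, and $\rho_p$ to $e^n\rho_p(e^{-n/2}z)$. The latter function differs from $Q_p$ by $O(e^{-n/2})$ in $C^2$ on compact sets. By Lemma~\ref{key}, ${\bf H}(\psi_n)$ is compact and has norm $O(e^{-cn})$. So the sum is compact.

The terms with $n\ge R/2$ contribute $O(e^{-cR/2})$. The symbol of the remaining terms is uniformly bounded and vanishes on the support of $X_{R/2+1}$. So their product with $X_R$ is exponentially small by \eqref{off}. Thus the product of $H(\sigma_p)-H(\sigma_p^0)$ with $X_R$ is exponentially small.

It remains to consider
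\[
\cC_p\big(H(\sigma_p^0)-{\sf M}_p\big)\cC_{\bar p}^*={\bf H}\big(i\phi\sign(t-Q_p)\big)-\chi_{R_0}M_p\chi_{R_0}.
\]
Both terms equal $\phi M_p$ modulo compact operators. Indeed, $[P,\phi]$ is compact, and so are the products of $M_p$ with bounded compactly supported functions of $x$.

After multiplication by $\chi_R$, both terms equal $M_p\chi_R+O(e^{-\gamma R})$, by \eqref{off}. This takes care of $X_R^{\bar p}$. For $q\ne\bar p$ we have ${\sf M}_pX_R^q=0$. Also $\|H(\sigma_p^0)X_R^q\|=O(e^{-\gamma R})$, by \eqref{off} in the coordinates centred at $q$.
\end{proof}

\section{Main results}

{\bf 5.1.}
We return to the product $S_1\times\dots\times S_N$. Fix admissible sets $\Sigma_j\subset S_j$, and let $\cP_j$ be their sets of characteristic points. Symbols may now take values in $r\times r$ matrices.

\begin{assumption}\label{sym}
The restriction of $\omega$ to each connected component of $\prod_j(S_j\setminus\Sigma_j)$ extends continuously to the closure of that component. For each $j$, each $p\in\cP_j$ and small $s$,
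\[
\|\omega(\zeta_j,\zeta')-\omega(p_\pm,\zeta')\|\le\delta(s)
\]
whenever $|\zeta_j-p|\le s$ and $\zeta_j$ lies on the side $p_\pm$ of $\Sigma_j$. Here $\zeta'$ denotes the other variables, and $\int_0^1\delta(s)s^{-1}ds<\infty$.
\end{assumption}

For $p\in\cP_I$, let $\omega_p$ be obtained by applying \eqref{jump} in all the variables $j\in I$. It satisfies Assumption~\ref{sym} in the other variables. If no variables are left, we set $H(\omega_p)=\omega_p$. For a cluster $O$ put
\begin{equation}\label{BO}
(B_Of)_p=H(\omega_p)f_{\bar p},\qquad p\in O .
\end{equation}
The branches are those of the model operators of Section~4. Thresholds, channel spaces and wave operators are then defined as in subs.~2.2.

\begin{theorem}\label{main}
Let Assumption~\ref{sym} hold, let $\omega=\omega^\#$, and let $H=H(\omega)$.

$1^0$ The a.c. part of $H$ is unitarily equivalent to
\[
\bigoplus_O\ \bigoplus_b\ b\,\bigotimes_{j\in I}{\sf A}_{O_j},
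\]
where $O=\prod_{j\in I}O_j$ runs over all clusters, and $b$ over the non-zero eigenvalues of the operator \eqref{BO}, with multiplicity.

$2^0$ The singular continuous spectrum of $H$ is empty. The thresholds form a closed countable set. Outside this set, eigenvalues have finite multiplicity and do not accumulate. In particular, $\spec_{\rm ess}(H)=\spec_{\rm ac}(H)\cup\{0\}$.

$3^0$ The wave operators \eqref{wo} exist. For each sign, they map the channel spaces isometrically onto mutually orthogonal subspaces whose sum is $\cH^{\rm(ac)}(H)$.
\end{theorem}

\begin{corollary}
The assertions of subs.~$1.2$ and $1.3$ hold. On the ball, $H(\omega)$ is compact if $\omega_p=0$ at all characteristic points, and has a.c. spectrum otherwise.
\end{corollary}

\begin{proof}
The operator $B_O$ splits over the pairs $\{p,\bar p\}\subset O$. If $p=\bar p$, the summand is $H(\omega_p)$. Otherwise its non-zero part is equivalent to that of $|H(\omega_p)|\oplus(-|H(\omega_p)|)$.

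For $N=1$ this gives \eqref{ball}, with ${\sf A}_p\ne0$ by Lemma~\ref{model}. If all $\omega_p$ vanish, the essential spectrum is $\{0\}$. For $\omega=i\sign\operatorname{Im}\zeta_1$ the characteristic points are $\pm e_1$, with $Q_p=0$ and $\omega_{\pm e_1}=\pm1$, so Lemma~\ref{herm} applies.

On the polydisc, each ${\sf A}_{O_j}$ is multiplication by the independent variable in $L^2(0,1)$, and $1$ is the only critical value of $m$. A tensor product of two or more such operators has a.c. spectrum $[0,1]$ of infinite multiplicity.
\end{proof}

If $\omega\ne\omega^\#$, one can apply the theorem to the symbol $\left(\begin{smallmatrix}0&\omega\\ \omega^\#&0\end{smallmatrix}\right)$. This gives the corresponding description of $|H(\omega)|$.

\medskip

{\bf 5.2.}
One more estimate is needed for the proof.

\begin{lemma}\label{rem}
Let Assumption~\ref{sym} hold, and let $\omega_p=0$ for all $j$ and all $p\in\cP_j$. Then $H(\omega)$ is short-range.
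\end{lemma}

\begin{proof}
Take the disjoint union of the closures of the components of $S_j\setminus\Sigma_j$, and identify $p_+$ with $p_-$ for each $p\in\cP_j$. The symbol $\omega$ is continuous on the product of these compact spaces. By the Stone--Weierstrass theorem it is a uniform limit of sums of products. So it suffices to prove compactness for $N=1$ and $r=1$.

After subtracting a continuous function and approximating uniformly, we may assume that $\omega$ vanishes near $\cP$. By a partition of unity and a further approximation, $\omega$ is the sum of a continuous function and finitely many functions $\phi\sign\rho$. Here $\rho$ is a local defining function of $\Sigma$, and $\phi$ is smooth and supported near a non-characteristic point. Each of these gives a compact operator, by \eqref{cay} and Lemma~\ref{key}.

Now let $N$ be arbitrary, fix $p\in\cP_j$, and write $\omega=\omega(p_+,\zeta')+\tilde\omega$. The first term gives $H(1)\otimes H(\omega(p_+,\cdot))$. Since $H(1)$ projects onto constants, its product with $X_{j,R}$ is exponentially small. For the second term, insert $X^{\bar p}_{j,R/2}$ after $\cR$ and use \eqref{off}. This gives
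\[
\|H(\tilde\omega)X_{j,R}^{\bar p}\|\le\delta(Ce^{-R/4})+Ce^{-\gamma R/2},
\]
which is integrable in $R$ at infinity. The same argument applies to $\omega^\#$.
\end{proof}

\medskip

{\bf 5.3.}
We now prove Theorem~\ref{main}. The maps
\[
\pi_j\omega=\sum_{p\in\cP_j}\sigma_p(\zeta_j)\,\omega_p(\zeta')
\]
are commuting projections on the symbols satisfying Assumption~\ref{sym}. For a symbol $\psi$, let $\psi^\circ$ be the result of applying $1-\pi_j$ in all its variables. By Lemma~\ref{rem}, $H(\psi^\circ)$ is short-range. Expanding the identity $1=\prod_j(\pi_j+(1-\pi_j))$, we obtain
\begin{equation}\label{exp}
H(\omega)=\sum_I\sum_{p\in\cP_I}\Big(\bigotimes_{j\in I}H(\sigma_{p_j})\Big)\otimes H\big((\omega_p)^\circ\big).
\end{equation}

By Lemma~\ref{comp}, each $H(\sigma_{p_j})$ is the sum of ${\sf M}_{p_j}$ and a short-range operator. Substituting this into \eqref{exp} gives a representation \eqref{form}. The coefficient $H_p$ of ${\sf M}_p$ in it is the right side of \eqref{exp} for the symbol $\omega_p$. Thus $H_p=H(\omega_p)$.

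Conjugation takes $p_\pm$ to $\bar p_\mp$. Hence $\omega=\omega^\#$ implies $\omega_{\bar p}=(\omega_p)^\#$, that is, $H_{\bar p}=H_p^*$. So Assumption~\ref{ass} holds, and Theorem~\ref{abs} applies. The formula for the essential spectrum follows because every non-zero threshold belongs to the spectrum of \eqref{ac}. \qed

\section{Infinite matrices}

On the polydisc, $H(\omega)$ has the matrix $h(n+m)$, $n,m\in\mathbb Z_+^N$, where $h(n)$ are the Fourier coefficients of $\omega$. Theorem~\ref{abs} can be applied to such matrices without constructing a symbol for the remainder. Let $\cP_j$ be finite conjugation invariant subsets of the circle, and let
\begin{equation}\label{mat}
h(n)=\sum_I\sum_{p\in\cP_I}r_p\big((n_j)_{j\notin I}\big)\prod_{j\in I}\frac{\bar p_j^{\,n_j}}{\pi(n_j+1)} .
\end{equation}
Assume that $r_{\bar p}=\bar r_p$ and
\[
|r_p|\le C\prod_{j\notin I}(n_j+1)^{-1}\big(\ln(n_j+2)\big)^{-\alpha_0}.
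\]
For $p\in\cP_I$, collect the terms of \eqref{mat} whose index extends $p$, and remove from them the factors with $j\in I$. Let $H_p$ be the Hankel matrix of the resulting sequence.

\begin{theorem}\label{matrix}
If $\alpha_0>1$, then all the conclusions of Theorem~\ref{main} hold for the matrix $h(n+m)$, with $H(\omega_p)$ replaced by $H_p$.
\end{theorem}

\begin{proof}
We may assume that $\pm1\in\cP_j$. The numbers $\bar p^{\,n}/(\pi(n+1))$, $n\ge0$, are Fourier coefficients of the function $pe^{is}\mapsto i(1-s/\pi)e^{-is}$, $0<s<2\pi$. It is smooth except for the jump $2i$ at $p$. By Lemmas~\ref{comp} and \ref{rem}, its Hankel operator is ${\sf M}_p$ plus a short-range operator. So it remains to show that the Hankel matrix $K$ of each $r_p$ is short-range.

Fix $j\notin I$, and split $K$ according to whether $n_j+m_j>L$ or not. By Hilbert's inequality in each variable, the first part has norm $O((\ln L)^{-\alpha_0})$. Truncating in all the variables in this way shows that $K$ is compact.

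The second part is uniformly bounded, and it is unchanged by multiplication on the right by the projection onto polynomials of degree at most $L$ in $\zeta_j$. The product of this projection with $X_{j,R}$ has norm $O((Le^{-R})^{1/2})$. Taking $L=e^{R/2}$, we get $\|KX_{j,R}\|=O(R^{-\alpha_0})$. The same holds for $K^*$. Thus Assumption~\ref{ass} is satisfied.
\end{proof}

For $N=1$, \eqref{mat} is the class of matrices considered in \cite[Section~7]{PY}. There completeness was proved for $\alpha_0>2$ and the absence of singular continuous spectrum for $\alpha_0>3$, and it was suggested that these exponents could be lowered. Theorem~\ref{matrix} gives both conclusions for $\alpha_0>1$.

\end{document}
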